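\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{On uniqueness of the subsymmetric sequence in $Su(T^*)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casazza, Dilworth, Kutzarova and Motakis proved that the subsymmetrization $Su(T^*)$ of Tsirelson's original space has, up to equivalence, only one subsymmetric basic sequence, and that this sequence is not symmetric. We give a short proof which starts from the definition of the Tsirelson norm. Both assertions follow from the same two lemmas: sums of blocks with small coordinates are bounded when the blocks are placed in reverse order, and the partial sums of a normalized block basis are never bounded.
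\end{abstract}

\maketitle

\section{Introduction}

One way to measure how homogeneous a Banach space is consists in counting its symmetric or subsymmetric basic sequences, up to equivalence. A basic sequence is \emph{symmetric} if it is equivalent to each of its permutations. It is \emph{subsymmetric} if it is unconditional and equivalent to each of its subsequences. The first property implies the second, and Garling \cite{G} showed that the converse fails. The spaces $c_0$ and $\ell_p$ have exactly one subsymmetric sequence, whereas Tsirelson's space $T^*$ \cite{T} and its predual $T$, described by Figiel and Johnson \cite{FJ}, have none.

Altshuler \cite{A} found a space with a unique symmetric basic sequence which contains neither $c_0$ nor any $\ell_p$. This led to the question, raised in \cite{KMP} and \cite{AADK}, whether a space can have a unique subsymmetric basic sequence which fails to be symmetric. Casazza, Dilworth, Kutzarova and Motakis \cite{CDKM} showed that the space $Su(T^*)$ of Casazza and Shura \cite{CS} is such a space. Dilworth, Kutzarova, Sar{\i} and Stankov \cite{DKSS} later added the duals of certain Tirilman spaces to the list.

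The proof of uniqueness in \cite{CDKM} shows that a normalized block basis whose coordinates tend to zero has a subsequence equivalent to a block basis of $T^*$. This rests on the blocking principle for Tsirelson's space (\cite{CJT}, \cite[Proposition II.4]{CS}), which says that normalized block bases living on the same intervals are uniformly equivalent. Non-symmetry, first noted in \cite{CS}, is obtained there from a separate and stronger theorem about the dual of $Su(T^*)$, whose proof uses reflexivity.

In this note we prove both assertions by one argument. It needs no equivalence with block bases of $T^*$, no blocking principle, and neither the dual nor the reflexivity of $Su(T^*)$. The argument sets Lemma~\ref{bounded}, which bounds certain sums of blocks by $3$, against Lemma~\ref{unbounded}, which says that the partial sums of a normalized block basis are unbounded. Passing to subsequences then gives uniqueness (Section~\ref{unique}), and reversing the order gives non-symmetry (Section~\ref{nonsym}). The three classical properties of $T^*$ that we use are proved in Section~\ref{facts}, so no result on Tsirelson's space has to be quoted.

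Several ingredients come from earlier work. The division into cases according to the size of the coordinates is that of \cite{CDKM}, and Lemma~\ref{sandwich} is the concluding estimate of that proof, with constant one. The plan of showing that a subsymmetric sequence with small coordinates would span a forbidden classical space is used in \cite{DKSS}, with $\ell_q$ in place of $c_0$. Lemma~\ref{bounded} sharpens \cite[Lemma 11]{CDKM}, which was proved by induction and applied there to the dual space; the idea of reversing the order of the blocks is also theirs. The removal of initial coordinates in Lemma~\ref{unbounded} is adapted from the first step of \cite[Lemma 5]{CDKM}. (Numbers refer to the arXiv version.) What is new here is the direct proof of Lemma~\ref{bounded} and the observation that these two lemmas make the remaining machinery unnecessary.

\section{$Su(T^*)$ has only one subsymmetric basic sequence}\label{unique}

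We first fix notation. Vectors are real sequences $x=(x(i))_{i=1}^\infty$, and $c_{00}$ consists of those with finite support. For $E\subseteq\N$, the vector $Ex$ agrees with $x$ on $E$ and vanishes elsewhere. We write $E<F$ for $\max E<\min F$ and $k\le E$ for $k\le\min E$. The same symbols applied to non-zero vectors refer to their supports. A \emph{block basis} is a sequence $y_1<y_2<\cdots$ of non-zero vectors in $c_{00}$.

The space $T$ is the completion of $c_{00}$ under the norm satisfying
\begin{equation}\label{T}
\|u\|_T=\max\Big\{\|u\|_\infty,\ \frac12\sup_{k\le E_1<\dots<E_k}\ \sum_{j=1}^k\|E_ju\|_T\Big\}.
\end{equation}
Its unit vector basis $(t_i)$ is normalized and $1$-unconditional, and $(t_i^*)$ denotes the biorthogonal sequence. We identify the dual $T^*$ with the space of sequences $x$ such that $\sup_n\|[1,n]x\|_{T^*}<\infty$, the pairing being $\langle x,u\rangle=\sum x(i)u(i)$.

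For a finite or infinite set $M=\{m_1<m_2<\cdots\}$ let
\[
R_Mx=(x(m_1),x(m_2),\dots),
\]
completed by zeros if $M$ is finite. The space $Su(T^*)$ is the completion of $c_{00}$ under the norm
\[
\|x\|=\sup_M\|R_Mx\|_{T^*}.
\]
By unconditionality, the supremum is the same whether or not finite sets $M$ are allowed. A norm without a subscript will always be this one. Observe that $R_M$ does not increase $\|\cdot\|_\infty$, and that it maps successive vectors to vectors which are again successive once those equal to zero are discarded.

The following two statements make up the main result of \cite{CDKM}.

\begin{prop}\label{notsym}
In $Su(T^*)$, the basis $(t_i^*)$ fails to be symmetric.
\end{prop}

\begin{thm}\label{main}
The basis $(t_i^*)$ of $Su(T^*)$ is subsymmetric, and all subsymmetric basic sequences in $Su(T^*)$ are equivalent to it.
\end{thm}

We rely on two general facts about bases.
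\begin{enumerate}[leftmargin=24pt,label=(\alph*)]
\item\label{uniform} A subsymmetric sequence is equivalent to its subsequences with a uniform constant \cite{An}. A symmetric sequence is equivalent to its permutations with a uniform constant \cite[Section 3.a]{LT}.
\item\label{block} In a space with a basis, each subsymmetric sequence is equivalent to a normalized block basis \cite[Section 2]{AADK}. (Take a coordinatewise convergent subsequence $(x_n)$. It is equivalent to $(x_{2n}-x_{2n-1})$, to which the gliding hump argument applies.)
\end{enumerate}
Everything we need about $T^*$ is contained in the next proposition, which is proved in Section~\ref{facts}.

\begin{prop}\label{Tstar}
Let $x_1<\dots<x_k$ be non-zero vectors of $c_{00}$ in the unit ball of $T^*$.
\begin{enumerate}[leftmargin=24pt,label=(\arabic*)]
\item\label{adm} If $k\le x_1$, then $\|\sum_{n=1}^kx_n\|_{T^*}\le2$.
\item\label{dom} $\|\sum_{n=1}^kc_nx_n\|_{T^*}\le\|\sum_{n=1}^kc_nt_n^*\|_{T^*}$ for all scalars $(c_n)$.
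\item\label{tail} For every $x\in T^*$ we have $\|(n,\infty)x\|_{T^*}\to0$ as $n\to\infty$.
\end{enumerate}
\end{prop}

\begin{cor}\label{support}
For $x\in c_{00}$ we have $\|x\|=\max\{\|R_Mx\|_{T^*}\colon M\subseteq\supp x\}$. Hence the basis of $Su(T^*)$ is $1$-unconditional and isometrically equivalent to its subsequences.
\end{cor}

\begin{proof}
By Proposition~\ref{Tstar}\,\ref{dom}, applied to a subsequence of $(t_i^*)$, replacing $M$ by $M\cap\supp x$ does not decrease $\|R_Mx\|_{T^*}$. This gives the formula, which depends only on the ordered list of the moduli of the non-zero coordinates of $x$.
\end{proof}

\begin{lemma}\label{sandwich}
Let $(y_n)$ be a normalized block basis in $Su(T^*)$ and let $\delta=\inf_n\|y_n\|_\infty$. Then for all $(c_n)\in c_{00}$,
\[
\delta\Big\|\sum c_nt_n^*\Big\|\le\Big\|\sum c_ny_n\Big\|\le\Big\|\sum c_nt_n^*\Big\|.
\]
\end{lemma}

\begin{proof}
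For the left inequality, keep one largest coordinate of each $y_n$ and use Corollary~\ref{support}. For the right one, fix $M$ and let $n_1<n_2<\cdots$ be the indices $n$ with $R_My_n\ne0$. By Proposition~\ref{Tstar}\,\ref{dom},
\[
\Big\|\sum_ic_{n_i}R_My_{n_i}\Big\|_{T^*}\le\Big\|\sum_ic_{n_i}t_i^*\Big\|_{T^*}\le\Big\|\sum c_nt_n^*\Big\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{bounded}
Let $y_N<\dots<y_2<y_1$ be vectors in $c_{00}$ with $\|y_k\|\le1$ and $\|y_k\|_\infty\le1/k$ for each $k$. Then $\|y_1+\dots+y_N\|\le3$.
\end{lemma}

\begin{proof}
Fix $M$ and cut $R_My_k$ at the $k$th coordinate:
\[
v_k=[1,k]R_My_k,\qquad w_k=(k,\infty)R_My_k.
\]
If $j$ is the smallest index with $v_j\ne0$, then the other non-zero $v_k$ lie to the left of $v_j$. So $\sum v_k$ is supported in $[1,j]$ and its coordinates have modulus at most $1/j$. Thus $\|\sum v_k\|_{T^*}\le1$.

If $m$ is the largest index with $w_m\ne0$, then the other non-zero $w_k$ lie to the right of $w_m$. So $\sum w_k$ is a sum of at most $m$ successive vectors in the unit ball of $T^*$, all supported in $(m,\infty)$. Thus $\|\sum w_k\|_{T^*}\le2$ by Proposition~\ref{Tstar}\,\ref{adm}.

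If there is no such $j$ or $m$, the corresponding sum is zero. In all cases $\|R_M\sum y_k\|_{T^*}\le3$.
\end{proof}

\begin{lemma}\label{unbounded}
Every normalized block basis $(y_n)$ in $Su(T^*)$ satisfies $\sup_N\|y_1+\dots+y_N\|=\infty$.
\end{lemma}

\begin{proof}
Suppose that the supremum is finite, and let $x$ be the coordinatewise sum of the $y_n$. By the definition of the norm, $R_Mx\in T^*$ for every $M$. In particular $x\in T^*$, so $\|y_n\|_\infty\to0$ by Proposition~\ref{Tstar}\,\ref{tail}. We construct $M=\{m_1<m_2<\cdots\}$ for which the tails of $R_Mx$ do not tend to zero, contrary to the same statement.

Put $m_1=1$. Given $m_1<\dots<m_p$, pick $n$ with $m_p<y_n$ and $\|y_n\|_\infty\le1/(2p)$. Corollary~\ref{support} provides $l_1<\dots<l_q$ in $\supp y_n$ such that $\|\sum_{i=1}^qx(l_i)t_i^*\|_{T^*}=1$. The terms with $i\le p$ contribute at most $1/2$. Therefore $q>p$ and
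\[
\Big\|\sum_{i=p+1}^qx(l_i)t_i^*\Big\|_{T^*}\ge\frac12.
\]
Set $m_i=l_i$ for $p<i\le q$, and repeat with $q$ in place of $p$. The resulting set $M$ satisfies $\|(p,\infty)R_Mx\|_{T^*}\ge1/2$ for infinitely many $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The basis is subsymmetric by Corollary~\ref{support}. By \ref{uniform} and \ref{block}, it remains to consider a normalized block basis $(y_n)$ which is $C$-equivalent to all its subsequences. Suppose that $\inf_n\|y_n\|_\infty=0$. Then for every $N$ there are $n_1<\dots<n_N$ with $\|y_{n_i}\|_\infty\le1/N$ for all $i$. Lemma~\ref{bounded}, applied to these vectors numbered from right to left, gives
\[
\|y_1+\dots+y_N\|\le C\|y_{n_1}+\dots+y_{n_N}\|\le3C.
\]
This contradicts Lemma~\ref{unbounded}. Hence $\inf_n\|y_n\|_\infty>0$, and $(y_n)$ is equivalent to $(t_n^*)$ by Lemma~\ref{sandwich}.
\end{proof}

\section{The basis of $Su(T^*)$ is not symmetric}\label{nonsym}

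In this section we apply the same two lemmas to a vector and to its mirror image.

\begin{proof}[Proof of Proposition~\ref{notsym}]
Let $\Phi(n)=\|t_1^*+\dots+t_n^*\|$. By Lemma~\ref{unbounded}, $\Phi$ is unbounded, so there are intervals $A_1<A_2<\cdots$ with $\Phi(|A_k|)\ge k$. By Corollary~\ref{support}, the vectors
\[
y_k=\frac1{\Phi(|A_k|)}\sum_{i\in A_k}t_i^*
\]
form a normalized block basis with $\|y_k\|_\infty\le1/k$. Fix $N$ and reverse the order of the coordinates in $[1,\max A_N]$. This permutation carries $y_1,\dots,y_N$ to translates $y_1',\dots,y_N'$ with $y_N'<\dots<y_1'$. Lemma~\ref{bounded} gives $\|y_1'+\dots+y_N'\|\le3$, while $\|y_1+\dots+y_N\|$ is unbounded in $N$ by Lemma~\ref{unbounded}. In view of \ref{uniform}, the basis is not symmetric.
\end{proof}

\section{Three classical properties of $T^*$}\label{facts}

Nothing in Proposition~\ref{Tstar} is new, and we include the proof to keep the note self-contained. Statement \ref{dom} is dual to an elementary lower estimate for block bases of $T$ (see \cite{CJT} and \cite[Chapter II]{CS}). Statement \ref{tail} is part of Tsirelson's theorem \cite{T}. We prove it with the averaging estimate of Figiel and Johnson (\cite{FJ}, \cite[Example 2.e.1]{LT}).

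\begin{proof}[Proof of Proposition~\ref{Tstar}]
\ref{adm} Put $E_n=\supp x_n$. For $u\in T$, \eqref{T} gives $|\langle\sum x_n,u\rangle|\le\sum\|E_nu\|_T\le2\|u\|_T$.

\smallskip
\ref{dom} By duality it is enough to show that, for all $A\subseteq\{1,\dots,k\}$ and $u\in c_{00}$, the vector $v=\sum_{n\in A}\langle x_n,u\rangle t_n$ satisfies $\|v\|_T\le\|u\|_T$. We use induction on $|A|$. The inequality is clear when $\|v\|_T=\|v\|_\infty$. Otherwise $\|v\|_T=\frac12\sum_{j=1}^r\|E_jv\|_T$ for some non-empty subsets $r\le E_1<\dots<E_r$ of $A$, and necessarily $r\ge2$. Since $n\le x_n$, the sets $F_j=\bigcup_{n\in E_j}\supp x_n$ satisfy $r\le F_1<\dots<F_r$. As $E_jv=\sum_{n\in E_j}\langle x_n,F_ju\rangle t_n$ and $|E_j|<|A|$, the induction hypothesis yields
\[
\|v\|_T\le\frac12\sum_{j=1}^r\|F_ju\|_T\le\|u\|_T.
\]

\smallskip
\ref{tail} The norms $\|(n,\infty)x\|_{T^*}$ decrease to a limit $\rho$. Given $\varepsilon>0$, choose $n$ with $\|(n,\infty)x\|_{T^*}<\rho+\varepsilon$. Then choose unit vectors $n<u_0<u_1<\cdots$ of $T$ with $\langle x,u_i\rangle>\rho-\varepsilon$. Put
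\[
m=\max\supp u_0,\qquad w=\frac1{2m}\sum_{i=1}^{2m}u_i.
\]
We claim that $\|u_0+w\|_T\le7/4$. Clearly $\|u_0+w\|_\infty\le1$, so let $r\le E_1<\dots<E_r$. If $r>m$, the sets $E_j$ miss $\supp u_0$, and $\frac12\sum_j\|E_j(u_0+w)\|_T\le\|w\|_T\le1$. Suppose that $r\le m$. Both families being successive, $i+j$ takes distinct values on the pairs $(i,j)$ with $1\le i\le2m$ and $E_ju_i\ne0$. So there are at most $2m+r\le3m$ such pairs, and
\[
\frac12\sum_{j=1}^r\|E_j(u_0+w)\|_T\le\|u_0\|_T+\frac12\cdot\frac{3m}{2m}=\frac74.
\]
This proves the claim. Consequently $2(\rho-\varepsilon)<\langle x,u_0+w\rangle\le\frac74(\rho+\varepsilon)$. Letting $\varepsilon\to0$ we obtain $\rho=0$.
\end{proof}

\end{document}
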